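\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\yo}{\mathsf{h}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}

\title{Enough points, in any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Di Liberti and Rogers on topoi with enough points. For their core theorem, we show that improvements need not be organised at all: by a pigeonhole principle for chains of sets, repairing defects in any order leads to a point of the subtopos. For their theorem on $\kappa$-woven sites, we grow one cotree in the given site, so that pullbacks are neither assumed nor adjoined. Both theorems are obtained in full generality.
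\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{General landscape}
A topos has enough points when equality of its morphisms can be tested on stalks. For a classifying topos this is a completeness theorem, and two classical criteria correspond to completeness for finitary and for countable geometric theories.

\begin{thm*}[Deligne, {\cite[Expos\'e VI, 9.0]{SGA4}}]
If a topos is locally coherent, it has enough points.
\end{thm*}

\begin{thm*}[Makkai and Reyes, {\cite[Theorem 6.2.4]{MR}}]
Sheaves on a countable category with pullbacks, for a countably generated topology, form a topos with enough points.
\end{thm*}

Deligne's argument, for which see also \cite[7.4]{TT}, refines a candidate point one cover at a time. Each refinement creates new elements, which call for further refinements. Much of the proof is spent on arranging the steps so that no element is forgotten.

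\subsection*{Recent developments}
Esp\'indola \cite{Esp} extended these criteria to infinitary logic, and Esp\'indola and Kanalas \cite{EK} gave a categorical treatment for sites with $\kappa$-small limits, based on trees of covers. Di Liberti and Rogers \cite{DLR} then abstracted Deligne's refinement step into the notion of an \emph{improvement}. They call the following result their core theorem.

\begin{thm*}[{\cite[Theorem 2.1.5]{DLR}}]
Suppose that $\Ecal$ has enough points and that all its points admit improvements relative to a subtopos $\Fcal$. Then $\Fcal$ has enough points.
\end{thm*}

Their proof nests two constructions. The inner one well-orders a stalk and improves the point at each of its elements by transfinite induction. The outer one repeats all of this $\omega$ times, to reach the elements created on the way, and takes a further colimit. Their most general criterion on sites is the following.

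\begin{thm*}[{\cite[Theorems 3.4.5 and 4.1.1]{DLR}}]
For $\kappa$ regular, the topos of sheaves on a $\kappa$-woven site with limits of cochains of length $<\kappa$ has enough $\kappa$-points.
\end{thm*}

This is proved first for sites with pullbacks. The general case is then reduced to that one by enlarging the site. We know of no other proof of either theorem in this generality.

\subsection*{Contribution and structure of the paper}
Section~\ref{sec:points} recalls the textbook facts that we use. No result of \cite{DLR} or \cite{EK} is assumed.

Section~\ref{sec:core} proves the core theorem (\ref{thm:core}) with a single recursion: as long as the point has a defect, repair one. No stalk is well-ordered and the recursion is never restarted. It stops because of the following fact, which mentions only sets.

\begin{thm*}[Lemma \ref{lem:pigeon}]
If one element is picked from each term of a continuous chain of sets indexed by the ordinals, then some picked element is mapped to a later one.
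\end{thm*}

This is a weak form of pressing down \cite{Fodor}, and we prove it directly. We took the idea from the folklore puzzle of the train with transfinitely many stops, at each of which one passenger gets off and many get on; see for instance \cite[Problem 3]{Fuchs}. Related closure arguments for transfinite constructions are collected in \cite[Appendix A]{Vasey}.

Section~\ref{sec:woven} proves the theorem on woven sites (\ref{thm:woven}) in one step. The scheduled cotree used there, and the lifting of elements through a cotree, come from \cite[Section 2]{EK}; they also underlie the proof in \cite{DLR}, and go back in spirit to Rasiowa and Sikorski \cite{RS}. What we add is that the argument can be run without forming a pullback. This removes the enlargement of the site, and with it the need to transport the hypotheses to a new category.

Section~\ref{sec:recover} deduces Deligne's theorem and the theorem on closed subtopoi from Theorem~\ref{thm:core}.

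\section{Points and their defects}\label{sec:points}

This section fixes notation and reduces membership of a subtopos to a condition on one stalk. Topoi are Grothendieck topoi and sites are small.

\subsection{Definitions}

\begin{para}[Points]
A point $p$ of $\Ecal$ is given by a functor $p^*:\Ecal\to\Set$ preserving colimits and finite limits. It is a \textbf{$\kappa$-point} if $p^*$ preserves limits of size $<\kappa$. A morphism $p\to p'$ is a natural transformation $p^*\Rightarrow p'^*$. The point $p$ \textbf{separates} parallel arrows $f,g$ if $p^*f\neq p^*g$. A topos \textbf{has enough ($\kappa$-)points} if any two distinct parallel arrows are separated by a ($\kappa$-)point.
\end{para}

\begin{para}[Chains]\label{para:chains}
A \textbf{chain} is a diagram indexed by a nonzero ordinal, or by all ordinals. It is \textbf{continuous} if its term at each limit ordinal is the colimit of the earlier terms. A \textbf{cochain} is the dual notion. Filtered colimits of sets commute with colimits and finite limits, so a small chain of points has a colimit, computed stalk by stalk. In particular, two elements which stay distinct along the chain are distinct in its colimit.
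\end{para}

\subsection{Recognising the points of a subtopos}

\begin{para}[Dense monomorphisms]\label{para:dense}
Let $j:\Fcal\rightarrowtail\Ecal$ be an inclusion. A monomorphism of $\Ecal$ is \textbf{dense} if $j^*$ inverts it. A point $p$ of $\Ecal$ factors through $\Fcal$ if and only if $p^*$ inverts all dense monomorphisms. For $\Sh(\Ccal,J)\rightarrowtail\PSh(\Ccal)$ it is enough that $p^*$ invert the inclusions of covering sieves into representables \cite[VII.4, VII.5]{MM}. The resulting point of $\Fcal$ has inverse image $p^*j_*$, since $j^*j_*\cong\mathrm{id}$.
\end{para}

Let $\Delta\subseteq\Omega$ be the subobject classified by the local operator of $j$. A monomorphism is dense exactly when its classifying map factors through $\Delta$ \cite[V.1--V.2]{MM}. We write $\top$ both for the map $1\rightarrowtail\Delta$ and for the element it determines in any stalk $p^*\Delta$. A \textbf{defect} of $p$ is an element of $p^*\Delta$ other than $\top$.

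\begin{lem}[One stalk suffices]\label{lem:defect}
A point of $\Ecal$ without defects factors through $\Fcal$.
\end{lem}
\begin{proof}
Such a point inverts $\top:1\rightarrowtail\Delta$, and every dense monomorphism is a pullback of this one.
\end{proof}

\section{Improving in any order}\label{sec:core}

\subsection{A pigeonhole principle}

The ordinals cannot be injected into a set. We need a version of this fact in which the set is allowed to grow.

\begin{lem}[Pigeonhole for chains]\label{lem:pigeon}
Let $(G_\alpha)$ be a continuous chain of sets indexed by all ordinals, and let $w_\alpha\in G_\alpha$ for each $\alpha$. Then there are $\alpha<\beta$ such that $G_\alpha\to G_\beta$ sends $w_\alpha$ to $w_\beta$.
\end{lem}
\begin{proof}
Suppose not. Then each element of $G_\gamma$ is sent to $w_\alpha$ for at most one $\alpha\geq\gamma$. Since $G_\gamma$ is a set, there is a least ordinal $\gamma'>\gamma$ such that no $w_\alpha$ with $\alpha\geq\gamma'$ comes from $G_\gamma$. Let $\lambda$ be the supremum of $0<0'<0''<\cdots$. By continuity, $w_\lambda$ comes from $G_\gamma$ for some term $\gamma$ of this sequence. But $\lambda\geq\gamma'$, a contradiction.
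\end{proof}

\subsection{The core theorem}

\begin{defn}[Improvement, {\cite[Definition 2.1.2]{DLR}}]\label{defn:improve}
Let $j:\Fcal\rightarrowtail\Ecal$ be an inclusion and $p$ a point of $\Ecal$. Consider distinct elements $x,y\in p^*j_*X$ for some $X\in\Fcal$, a dense monomorphism $m:S\rightarrowtail T$, and an element $w\in p^*T$. An \textbf{improvement} of $p$ for $(x,y,m,w)$ is a morphism of points $n:p\to p'$ such that
\[
n(w)\in p'^*S\subseteq p'^*T\qquad\text{and}\qquad n(x)\neq n(y).
\]
\end{defn}

For $m=\top:1\rightarrowtail\Delta$, an improvement sends $w$ to $\top$ and keeps $x,y$ apart. This is the only case we shall use.

\begin{thm}[Core theorem]\label{thm:core}
Let $j:\Fcal\rightarrowtail\Ecal$ be an inclusion of topoi such that every point of $\Ecal$ has an improvement for all data as in Definition~\ref{defn:improve}. If $\Ecal$ has enough points, then so does $\Fcal$.
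\end{thm}
\begin{proof}
Let $f\neq g:Y\to X$ in $\Fcal$. As $j_*$ is faithful, there are a point $p_0$ of $\Ecal$ and an element $z\in p_0^*j_*Y$ whose images $x,y\in p_0^*j_*X$ under $f,g$ are distinct.

Build a continuous chain $p_0\to p_1\to\cdots$ along which the images of $x,y$ stay distinct. If $p_\alpha$ has no defect, stop. Otherwise pick any defect $w_\alpha$, and let $p_\alpha\to p_{\alpha+1}$ be an improvement sending it to $\top$. At limit ordinals take the colimit (\ref{para:chains}).

If this never stopped, Lemma~\ref{lem:pigeon} applied to the sets $p_\alpha^*\Delta$ would give $\alpha<\beta$ with $w_\alpha\mapsto w_\beta$. But $w_\alpha$ is sent to $\top$ from stage $\alpha+1$ onwards, whereas $w_\beta\neq\top$. So we reach a point without defects. It is a point of $\Fcal$ by Lemma~\ref{lem:defect}, and the image of $z$ shows that it separates $f$ and $g$.
\end{proof}

\begin{rem}[What has been gained]
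The proof shows more than the statement: \emph{every} way of choosing defects and improvements ends at a point of $\Fcal$. The countable iteration of \cite{DLR} leaves a trace in the sequence $0<0'<0''<\cdots$. That sequence consists of ordinals, however, and takes no part in the construction of the point.
\end{rem}

\begin{rem}[On choice]
We have made choices along the ordinals, as is usual when working with large categories. This asks for no more than Zorn's Lemma, which \cite{DLR} assumes. Indeed, every statement about sets that is provable in ZFC with a global choice function is provable in ZFC \cite{Felgner,Gaifman}. Theorem~\ref{thm:core} is such a statement once topoi are presented by small sites and points by continuous flat functors. If topoi are taken relative to a Grothendieck universe, ordinary choice applies directly.
\end{rem}

\section{Weaving without pullbacks}\label{sec:woven}

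Throughout this section, $\kappa$ is an infinite regular cardinal and $(\Ccal,J)$ is a site in which cochains of length $<\kappa$ have limits. We write $\yo:\Ccal\to\PSh(\Ccal)$ for the Yoneda embedding.

\subsection{Woven sites}

A \textbf{presieve} on $C$ is a set of arrows with codomain $C$. A presieve $Q$ on $D$ \textbf{refines} a presieve $P$ on $C$ \textbf{along} $u:D\to C$ if $u\circ q$ factors through a member of $P$ for every $q\in Q$. A \textbf{cotree} is a rooted, possibly transfinite, tree whose arrows point towards the root. Its \textbf{branches} are its maximal totally ordered subsets.

\begin{defn}[Cotrees and multicomposites]\label{defn:cotree}
Suppose given a set $\Bcal(C)$ of presieves on each object $C$. A \textbf{$\Bcal$-cotree} is a diagram in $\Ccal$ indexed by a cotree, with some nodes without predecessors marked as \textbf{leaves}, such that:
\begin{itemize}
\item at each node which is not a leaf, the arrows from its immediate predecessors form a presieve in $\Bcal$;
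\item each node of limit height is the limit of the cochain leading to it from the root;
\item each branch has length $<\kappa$ and has a last node.
\end{itemize}
Its \textbf{multicomposite} is the presieve of arrows from the leaves to the root.
\end{defn}

\begin{defn}[Woven sites, {\cite[Definitions 3.4.3 and 3.4.4]{DLR}}]\label{defn:woven}
The site is \textbf{$\kappa$-woven} if there are sets $\Bcal(C)$ of covering presieves, each of cardinality at most $\kappa$, such that:
\begin{itemize}
\item[(W1)] for $P\in\Bcal(C)$ and $u:D\to C$, some $Q\in\Bcal(D)$ refines $P$ along $u$;
\item[(W2)] a sieve is $J$-covering if and only if it contains the multicomposite of a $\Bcal$-cotree.
\end{itemize}
\end{defn}

\begin{rem}[Matching the definitions]
The bound on the length of branches is explicit in \cite{EK} and implicit in \cite{DLR}, where multicomposites are formed from limits of branches. Appending these limits as leaves gives our format. The marking of leaves matters only if $\Bcal$ contains empty presieves. For $\kappa=\omega$, the `if' half of (W2) follows from transitivity of $J$ by well-founded induction, so the $\omega$-woven sites of \cite[Definition 3.3.7]{DLR} are included.
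\end{rem}

\subsection{Growing one cotree}

Fix $\Bcal$ as in Definition~\ref{defn:woven}. Call a cochain $(C_\alpha)_{\alpha<\kappa}$ \textbf{generic} if, for all $\alpha<\kappa$ and $P\in\Bcal(C_\alpha)$, some arrow $C_\beta\to C_\alpha$ of the cochain factors through a member of $P$.

\begin{lem}[Generic cochains are points]\label{lem:generic}
If $(C_\alpha)_{\alpha<\kappa}$ is generic, then $X\mapsto\colim_{\alpha}X(C_\alpha)$ is the inverse image of a $\kappa$-point of $\Sh(\Ccal,J)$.
\end{lem}
\begin{proof}
Since $\kappa$ is regular, the same formula defines a $\kappa$-point $p$ of $\PSh(\Ccal)$. By \ref{para:dense}, and because $j_*$ preserves limits, it suffices to show that $p^*R=p^*\yo(D)$ for every covering sieve $R$ on an object $D$.

The functor $M=p^*\yo:\Ccal\to\Set$ preserves limits of cochains of length $<\kappa$. It also sends each $P\in\Bcal(D)$ to a jointly surjective family. Indeed, an element of $M(D)$ is represented by some $u:C_\alpha\to D$, and we apply genericity to a presieve in $\Bcal(C_\alpha)$ refining $P$ along $u$.

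Now take a $\Bcal$-cotree whose multicomposite lies in $R$, and lift a given element of $M(D)$ through it, starting at the root. From a node which is not a leaf, joint surjectivity lifts the element to an immediate predecessor. At a limit stage, the nodes visited so far do not form a branch, so they lead to a node which is their limit. As $M$ preserves this limit, the lifts assemble to a lift at that node. No branch has length $\kappa$, so we arrive at a leaf. Hence the element lies in $p^*R$.
\end{proof}

\begin{thm}[Woven sites have enough points]\label{thm:woven}
Let $\kappa$ be regular and let $(\Ccal,J)$ be a $\kappa$-woven site in which cochains of length $<\kappa$ have limits. Then $\Sh(\Ccal,J)$ has enough $\kappa$-points.
\end{thm}
\begin{proof}
Let $f\neq g:Y\to X$ be maps of sheaves, and take $z\in Y(C_0)$ such that $x=f(z)$ and $y=g(z)$ differ. By Lemma~\ref{lem:generic}, we need a generic cochain starting at $C_0$ along which the restrictions of $x,y$ stay distinct. If $\Bcal(C_0)$ is empty, the constant cochain will do. Otherwise (W1) shows that $\Bcal(C)$ is nonempty whenever $C$ maps to $C_0$, and we list it, with repetitions allowed, as $(P_b(C))_{b<\kappa}$.

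Fix a surjection $\gamma\mapsto(a_\gamma,b_\gamma)$ from $\kappa$ onto $\kappa\times\kappa$ with $a_\gamma\leq\gamma$. To obtain one, take a map whose fibres all have cardinality $\kappa$ and replace $a_\gamma$ by $\min(a_\gamma,\gamma)$. Grow a cotree with root $C_0$ as follows. Consider a node of height $\gamma<\kappa$, reached by the cochain $C_0\leftarrow\cdots\leftarrow C_\gamma$.
\begin{itemize}
\item If $x$ and $y$ agree on $C_\gamma$, the node is a leaf.
\item Otherwise its immediate predecessors are the members of the first presieve in $\Bcal(C_\gamma)$ which refines $P_{b_\gamma}(C_{a_\gamma})$ along $C_\gamma\to C_{a_\gamma}$. There is one by (W1).
\end{itemize}
Continue each path of limit length $<\kappa$ by its limit.

If all branches had length $<\kappa$, this would be a $\Bcal$-cotree with $x$ and $y$ agreeing on every leaf. Its multicomposite would cover $C_0$ by (W2), forcing $x=y$. So some branch $(C_\alpha)_{\alpha<\kappa}$ has length $\kappa$. It contains no leaf, so $x,y$ stay distinct along it. It is generic: given $(a,b)$, choose $\gamma$ with $(a_\gamma,b_\gamma)=(a,b)$; then $C_{\gamma+1}\to C_a$ factors through a member of $P_b(C_a)$.
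\end{proof}

\begin{rem}[On choice, again]
As in \cite{DLR}, regard the lists of presieves and the limit cones as given. The cotree is then built without choices. Its long branch is found by excluded middle, and Lemma~\ref{lem:generic} uses only $\kappa$-dependent choice. These are the principles assumed in \cite[Theorem 4.1.1]{DLR}.
\end{rem}

\begin{rem}[Why a cotree is needed]
The recursion of Theorem~\ref{thm:core} cannot simply be repeated here. A limit taken in $\Ccal$ may identify two sections that are distinct at every earlier stage; see \cite[Example 3.4.6]{DLR}. Condition (W2) is what prevents this from happening on all branches at once.
\end{rem}

\section{Recovering further results}\label{sec:recover}

The theorems of Makkai--Reyes and Esp\'indola--Kanalas are obtained from woven sites in \cite[Sections 3.3 and 3.4]{DLR}. We finish with two consequences of Theorem~\ref{thm:core}.

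\subsection{Deligne's theorem}

The improvements below are Deligne's own; compare \cite[7.4]{TT}.

\begin{cor}[Deligne]
Suppose that $\Ccal$ has pullbacks and that every $J$-covering sieve contains a finite covering family. Then $\Sh(\Ccal,J)$ has enough points.
\end{cor}
\begin{proof}
The evaluation functors show that $\PSh(\Ccal)$ has enough points. Its points are exactly the functors $p^*F=\colim_iF(D_i)$, for $(D_i)$ a small cofiltered diagram in $\Ccal$ \cite[VII.5--VII.6]{MM}. Let $(x,y,m,w)$ be as in Definition~\ref{defn:improve}. After slicing the index category, we may assume that it has a terminal object, with value $D$, and that $x,y\in X(D)$ and $w\in T(D)$.

Since $m$ is dense, there is a finite cover $(E_k\to D)_k$ on whose members $w$ restricts into $S$. The diagram $(D_i\times_DE_k)_i$ defines a point $p_k$, and the projections give a morphism $p\to p_k$ sending $w$ into $p_k^*S$. Suppose that each of these morphisms identifies $x$ and $y$. By cofilteredness there is a single $i$ such that $x,y$ agree on all the $D_i\times_DE_k$. These cover $D_i$, so $x=y$ in $p^*j_*X$, which is false. Thus some $p\to p_k$ is an improvement, and Theorem~\ref{thm:core} applies.
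\end{proof}

\subsection{Closed subtopoi}

\begin{cor}[{\cite[Theorem 4.2.1]{DLR}}]
If $\Ecal$ has enough points, then so does each of its closed subtopoi.
\end{cor}
\begin{proof}
Let $\Fcal$ be the closed complement of a subterminal object $U$. Then $j_*X\times U\cong U$ for all $X\in\Fcal$, and $S\rightarrowtail T$ is dense exactly when $S\cup(T\times U)=T$ \cite[A4.5]{Elephant}. If $p^*j_*X$ has two distinct elements, the first fact forces $p^*U=\emptyset$. By the second, $p^*$ inverts every dense monomorphism, so the identity of $p$ is an improvement.
\end{proof}

\end{document}
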